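\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newcommand{\Hdel}{\mathcal{H}_\Delta}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\AAA}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Vb}{V_{\partial}}
\newcommand{\Vi}{V_{\circ}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Harnack Curves in Toric Surfaces and Legendre Duality}
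\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Olarte, extending work of Kenyon and Okounkov, proved that the moduli space of Harnack curves with Newton polygon $\Delta$ is diffeomorphic to $\RR^{m-3}\times\RR_{\geq0}^{n+g-m}$. Here $m$, $n$ and $g$ count the edges, the boundary lattice points and the interior lattice points of $\Delta$. We give a short proof. Its main step deduces from Young's inequality for the Ronkin function that a Harnack curve is determined, up to signs, by the tentacles of its amoeba and the areas of the holes. This removes the separate study of rational curves, on which the earlier proofs rest.
\end{abstract}
\maketitle

\section{Introduction}

A Harnack curve is a real curve in a toric surface that has as many components as its Newton polygon allows and meets the toric boundary in the simplest possible order. The first examples are due to Harnack \cite{Har76} and the general notion to Mikhalkin \cite{Mik00}. These curves are singled out by the maximality of the area of their amoebas \cite{MR01}, and they occur as the spectral curves of dimer models \cite{KOS06}.

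Let $\Hdel$ be the space of Harnack curves with Newton polygon $\Delta$, modulo the real torus. For curves in the projective plane, Kenyon and Okounkov \cite{KO06} found that the gaps between the tentacles of the amoeba and the areas of its holes identify $\Hdel$ with a closed orthant. Cr\'etois and Lang \cite{CL18} carried part of this analysis over to other toric surfaces and obtained connectedness. The general result is due to Olarte \cite[Theorem 1]{Ola21}, and it is the statement that we reprove.

\begin{maintheorem}\label{thm:main}
Let $\Delta$ be a convex lattice polygon with $m$ edges, $n$ lattice points on its boundary and $g$ in its interior. The positions of the tentacles of the amoeba, up to translation, and the areas of its holes define a diffeomorphism of manifolds with corners
\[
\Hdel\longrightarrow\RR^{m-3}\times\RR_{\geq0}^{n+g-m}.
\]
\end{maintheorem}

The surface may be singular. Curves with isolated double points and curves tangent to the axes are included; they form the boundary of $\Hdel$.

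The proofs in \cite{KO06,Ola21} have two stages. First, rational Harnack curves are parametrized, and the map from the parameters to the tentacles is shown to be a proper local diffeomorphism. For a general polygon this requires delicate estimates and a decomposition of the Jacobian into semidefinite blocks. Second, the tentacles are fixed and one passes from the curve to the Ronkin intercepts, using the period matrix, and from the intercepts to the areas, using diagonal dominance. Both stages end with a covering argument, and the first is what shows that the second covering has a single sheet.

We work instead with one map,
\[
\begin{Bmatrix}\text{Harnack}\\ \text{polynomials}\end{Bmatrix}
\xrightarrow{\ \Phi\ }
\begin{Bmatrix}\text{Positions of}\\ \text{the tentacles}\end{Bmatrix}
\times
\begin{Bmatrix}\text{Areas of}\\ \text{the holes}\end{Bmatrix},
\]
and find its fibres directly. The gradient of the Ronkin function sends Lebesgue measure on the plane to a measure on $\Delta$ that can be read off from $\Phi$. A convex function is essentially determined by such an image measure, and this gives injectivity up to signs. Properness follows by comparing the area of a large disc with the area of the amoeba and its holes. The Jacobian is handled by one count of zeros. No rational parametrizations, holomorphic differentials or period matrices are needed.

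Several of the ingredients have earlier sources. The coordinates, and the count of zeros on ovals behind Lemma~\ref{lem:zeros}, come from \cite{KO06}. The Legendre transform of the Ronkin function is the surface tension of \cite{KOS06}, where its Monge--Amp\`ere equation appears; it is studied as an equation with point masses in \cite{ADPZ}. The use of Young's inequality in Proposition~\ref{prop:unique} is the standard uniqueness argument of optimal transport \cite{Bre91}. Our contribution is to notice that this argument applies here, although the total mass is infinite, and that it replaces the whole rational stage. The only results on Harnack curves that we assume are those of \cite{Mik00,MR01} listed in Proposition~\ref{prop:harnack}, which the earlier proofs use as well.

Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:local} we define $\Phi$ and show that it is a proper local diffeomorphism. In Section~\ref{sec:global} we determine its fibres and deduce Theorem~\ref{thm:main}. Section~\ref{sec:questions} raises a question about the compactification of $\Hdel$ built in \cite{Ola21}, which we do not otherwise treat.

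\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $w_1,\dots,w_m$ be the vertices of $\Delta$ in cyclic order. The edge $\Gamma_i$ joins $w_i$ to $w_{i+1}=w_i+d_ie_i$, where $e_i$ is a primitive vector and $d_i$ is a positive integer, so that $\sum_i d_i=n$. Its primitive outer normal is $\nu_i$. The sets of boundary and interior lattice points are $\Vb$ and $\Vi$. Lebesgue measure on $\RR^2$ is denoted by $\lambda$ or by $\area$.

By a polynomial we mean a real Laurent polynomial $f(z)=\sum_v c_vz^v$ with exponents in $\Vb\cup\Vi$. The sum of its terms with $v\in\Gamma_i$ is written $f|_{\Gamma_i}$. The toric surface $X_\Delta$ has one \emph{axis} $L_i$ for each edge. If $f$ has Newton polygon $\Delta$, it defines a curve $C\subset X_\Delta$ that avoids the torus fixed points, and hence the singular points of $X_\Delta$. The points of $C\cap L_i$ are the roots of $z^{-w_i}f|_{\Gamma_i}$, a polynomial of degree $d_i$ in $z^{e_i}$.

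\subsection{Harnack curves}
A \emph{node} of $C$ will always mean an isolated real double point in $(\RR^*)^2$, that is, a singular point at which the Hessian of $f$ is definite.

\begin{definition}[\cite{Mik00,MR01}]\label{def:harnack}
A polynomial $f$ with Newton polygon $\Delta$ and its curve $C$ are \emph{Harnack} if:
\begin{enumerate}[(1)]
\item $C$ is smooth except possibly for nodes;
\item $\RR C$ has $g+1$ components, of which $g$ lie in $(\RR^*)^2$, each of these being a node or an \emph{oval} (a smooth circle);
\item the last component is a union of consecutive closed arcs $\theta_1,\dots,\theta_m$ with $C\cap L_i\subset\theta_i$ and $\theta_i\cap L_j=\emptyset$ for $j\neq i$.
\end{enumerate}
\end{definition}

As in \cite{KO06,Ola21}, the curve may be tangent to the axes. The \emph{moduli space} $\Hdel$ is the quotient of the set of Harnack polynomials by the action $f\mapsto r_0f(r_1z_1,r_2z_2)$ of $(\RR^*)^3$.

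Call $f$ \emph{normalized} if $|c_{w_1}|=|c_{w_2}|=|c_{w_3}|=1$. These three vertices are affinely independent, so the normalized polynomials form a global slice for the subgroup $\RR_{>0}^3$. Hence
\[
\Hdel=H/S,
\]
where $H$ is the set of normalized Harnack polynomials and $S=\{\pm1\}^3$.

\subsection{Amoebas and the Ronkin function}
The \emph{amoeba} $\AAA_f$ is the image of $C\cap(\CC^*)^2$ under $\Log(z)=(\log|z_1|,\log|z_2|)$. The \emph{Ronkin function} of $f\neq0$ is
\[
R_f(x)=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}\log\bigl|f(e^{x_1+it_1},e^{x_2+it_2})\bigr|\,dt_1\,dt_2 .
\]
It is convex in $x$. It is also the logarithmic Mahler measure of $f(e^{x_1}z_1,e^{x_2}z_2)$. The Mahler measure is a continuous function of the coefficients in bounded degree \cite{Boy98}, so $R_f(x)$ is continuous in $(f,x)$. The function $R_f(0)-\max_v\log|c_v|$ is then continuous and invariant under scaling of $f$, hence bounded. Thus there is a constant $K$, depending only on $\Delta$, with
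\begin{equation}\label{eq:mahler}
\Bigl|R_f(x)-\max_v\bigl(\log|c_v|+\langle v,x\rangle\bigr)\Bigr|\leq K .
\end{equation}

From now on $f$ has Newton polygon $\Delta$. By \eqref{eq:mahler}, all subgradients of $R_f$ lie in $\Delta$, and the Legendre transform
\[
\sigma_f(p)=\sup_{x\in\RR^2}\bigl(\langle p,x\rangle-R_f(x)\bigr)
\]
is bounded on $\Delta$. It satisfies \emph{Young's inequality}
\begin{equation}\label{eq:young}
R_f(x)+\sigma_f(p)\geq\langle p,x\rangle ,
\end{equation}
with equality exactly when $p$ is a subgradient of $R_f$ at $x$, or equivalently when $x$ is a subgradient of $\sigma_f$ at $p$.

The \emph{Monge--Amp\`ere measure} $\mu_f$ assigns to a Borel set the area of the set of subgradients of $R_f$ at its points. In other words, $\mu_f$ is the image of $\lambda|_\Delta$ under the almost everywhere defined map $\nabla\sigma_f$. Monge--Amp\`ere measures converge weakly when the convex functions converge locally uniformly \cite[Chapter 1]{Gut01}.

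\begin{proposition}[\cite{FPT00,PR04}]\label{prop:ronkin}
Let $f$ have Newton polygon $\Delta$.
\begin{enumerate}[\rm(a)]
\item $R_f$ is affine on a connected open set if and only if that set misses $\AAA_f$.
\item The slope of $R_f$ on a component of $\RR^2\setminus\AAA_f$ is a lattice point of $\Delta$, called its \emph{order}. Different components have different orders, and a component is bounded if and only if its order is in $\Vi$.
\item $\mu_f$ is supported on $\AAA_f$, and $\area(\AAA_f)\leq\pi^2\area(\Delta)$.
\end{enumerate}
\end{proposition}

We write $E_v$ for the component of order $v$, with $E_v=\emptyset$ if there is none. The bounded components are the \emph{holes}. For $v\in\Vi$ we put $A_v(f)=\area(E_v)$.

\begin{proposition}[\cite{Mik00,MR01}]\label{prop:harnack}
Harnack polynomials exist for every $\Delta$. A real polynomial $f$ with Newton polygon $\Delta$ is Harnack if and only if $\area(\AAA_f)=\pi^2\area(\Delta)$. In that case:
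\begin{enumerate}[\rm(a)]
\item $f$ is irreducible in $\CC[z_1^{\pm1},z_2^{\pm1}]$;
\item $\Log$ maps the smooth points of $C\cap(\RR^*)^2$ bijectively onto $\partial\AAA_f$, and the holes are the discs bounded by the images of the ovals;
\item $\mu_f=\pi^{-2}\lambda|_{\AAA_f}$.
\end{enumerate}
\end{proposition}

Existence is \cite[Corollary A4]{Mik00}. The rest is \cite[Theorem 1, Remark 1 and Sections 4--5]{MR01}; the remark cited there shows that no complex rescaling is needed when $f$ is already real.

\section{Tentacles and holes}\label{sec:local}

\subsection{The positions of the tentacles}
Let $f$ be Harnack. The monomial $z^{e_i}$ has neither zeros nor poles off the axes $L_j$ with $j\neq i$, so it has constant sign on $\theta_i$. Therefore the roots belonging to $\Gamma_i$ are real and of one sign:
\begin{equation}\label{eq:edge}
f|_{\Gamma_i}=c_{w_i}z^{w_i}\prod_{j=1}^{d_i}\bigl(1+\eta_ie^{\rho_{i,j}}z^{e_i}\bigr),
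\qquad \rho_{i,1}\geq\dots\geq\rho_{i,d_i},
\end{equation}
with $\eta_i=\pm1$. The tentacles of the amoeba are asymptotic to the lines $\langle e_i,x\rangle=-\rho_{i,j}$.

Let $\PP\supset H$ be the set of all normalized polynomials with Newton polygon $\Delta$ that have such a factorization on every edge. For $f\in\PP$ we record the tentacles in the function $b_f:\Vb\to\RR$ given by
\[
b_f(w_i+je_i)=\log|c_{w_i}|+\rho_{i,1}+\dots+\rho_{i,j}\qquad(0\leq j\leq d_i).
\]
At a vertex $w$, both adjacent edges give the value $\log|c_w|$. Thus $b_f$ belongs to the cone
\[
B=\left\{b:\Vb\to\RR\ \middle|\ \begin{matrix}b(w_1)=b(w_2)=b(w_3)=0,\\ b\text{ is concave along each edge}\end{matrix}\right\}.
\]
Linear coordinates on $B$ are given by the values at $w_4,\dots,w_m$ and the negatives of the second differences along the edges. The latter are the gaps $\rho_{i,j}-\rho_{i,j+1}$ between parallel tentacles. So
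\begin{equation}\label{eq:B}
B\cong\RR^{m-3}\times\RR_{\geq0}^{n-m}.
\end{equation}

Once the signs $\eta_i$ and the signs of the $c_{w_i}$ are fixed, \eqref{eq:edge} expresses the boundary coefficients of $f$ as analytic functions of $b_f$, defined on the whole vector space $\RR^{n-3}\supset B$. The $g$ interior coefficients are free, and roots depend continuously on coefficients. Hence $\PP$ is a finite disjoint union of copies of $B\times\RR^g$, and this makes it a manifold with corners.

\begin{remark}
As in \cite{KO06,Ola21}, smoothness along an edge refers to the ordered roots. This is unavoidable: the real-rooted cubics $t^3+pt+q$ fill the region $4p^3+27q^2\leq0$, which has a cusp and not a corner. Where the roots are simple, they give the same smooth structure as the coefficients.
\end{remark}

We can now define the map
\[
\Phi:H\longrightarrow B\times\RR_{\geq0}^g,\qquad
\Phi(f)=\bigl(b_f,\,(A_v(f))_{v\in\Vi}\bigr).
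\]
It is invariant under $S$. The goal of this section is the following.

\begin{theorem}\label{thm:onto}
$H$ is a submanifold with corners of $\PP$, and $\Phi$ is a surjective local diffeomorphism.
\end{theorem}

We first relate $b_f$ to the Ronkin function.

\begin{lemma}\label{lem:boundary}
If $f\in\PP$ and $v\in\Vb$, then $\sigma_f(v)=-b_f(v)$. In particular $R_f(x)=b_f(v)+\langle v,x\rangle$ for $x\in E_v$.
\end{lemma}

\begin{proof}
Let $v\in\Gamma_i$ and $G(x)=R_f(x)-\langle v,x\rangle$, so that $\sigma_f(v)=-\inf G$. The subgradients of $R_f$ lie in $\Delta$, so $G(x+t\nu_i)$ is non-increasing in $t$. Moreover
\[
G(x+t\nu_i)=R_{f_t}(x)-\langle v,x\rangle,\qquad
f_t=\sum_u c_ue^{t\langle u-v,\nu_i\rangle}z^u ,
\]
and $f_t\to f|_{\Gamma_i}$ as $t\to+\infty$. Hence $G$ has the same infimum as $R_{f|_{\Gamma_i}}(x)-\langle v,x\rangle$. By Jensen's formula and \eqref{eq:edge},
\begin{align*}
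R_{f|_{\Gamma_i}}(x)&=\log|c_{w_i}|+\langle w_i,x\rangle+\sum_j\max\bigl(0,\rho_{i,j}+\langle e_i,x\rangle\bigr)\\
&=\max_{u\in\Gamma_i\cap\ZZ^2}\bigl(b_f(u)+\langle u,x\rangle\bigr).
\end{align*}
As $b_f$ is concave on $\Gamma_i$, the term $u=v$ attains this maximum for some $x$. So $\inf G=b_f(v)$. The last claim is the equality case of \eqref{eq:young}.
\end{proof}

\subsection{Properness}

\begin{proposition}\label{prop:proper}
A sequence $f_k\in H$ for which $\Phi(f_k)$ is bounded has a subsequence that converges in $H$.
\end{proposition}

\begin{proof}
Choose a disc $D$ whose area exceeds $\pi^2\area(\Delta)+\sum_vA_v(f_k)$ for all $k$. The amoeba of $f_k$ and its holes cannot cover $D$, so $D$ contains a point $x_k$ of an unbounded component. By Lemma~\ref{lem:boundary}, the numbers $R_{f_k}(x_k)$ are bounded. By \eqref{eq:mahler}, so are the coefficients of $f_k$. Pass to a subsequence with limit $f$. The vertex coefficients have modulus $e^{b_{f_k}(w_i)}$, so $f$ is normalized with Newton polygon $\Delta$.

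It remains to check the known fact that such a limit is Harnack. We have $R_{f_k}\to R_f$ locally uniformly and $\mu_{f_k}\leq\pi^{-2}\lambda$, hence $\mu_f\leq\pi^{-2}\lambda$. Therefore
\[
\area(\Delta)=\mu_f(\AAA_f)\leq\pi^{-2}\area(\AAA_f).
\]
By Propositions~\ref{prop:ronkin}(c) and~\ref{prop:harnack}, equality holds and $f\in H$.
\end{proof}

\subsection{The Jacobian of $\Phi$}
We use Bernstein's theorem \cite{Ber75}, \cite[Section 5.5]{Ful93}: two Laurent polynomials have at most as many isolated common zeros in $(\CC^*)^2$, counted with multiplicity, as the mixed area of their Newton polygons. For $\Delta$ and $\Delta'$ this mixed area is $\sum_id_i\max_{u\in\Delta'}\langle u,\nu_i\rangle$. It equals $2\area(\Delta)$ when $\Delta'=\Delta$.

\begin{lemma}\label{lem:zeros}
Let $f$ be Harnack and let $h$ be a polynomial with exponents in $\Vi$. If $h$ vanishes at every node of $C$ and at two or more points of every oval, then $h=0$.
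\end{lemma}

\begin{proof}
Suppose $h\neq0$. Its Newton polygon contains no translate of $\Delta$, so the irreducible polynomial $f$ does not divide $h$, and their common zeros are isolated. A node counts with multiplicity at least two, so there are at least $2g$ common zeros. But by Pick's formula the mixed area is at most
\[
\sum_id_i\Bigl(\max_{u\in\Delta}\langle u,\nu_i\rangle-1\Bigr)=2\area(\Delta)-n=2g-2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:local}
Near any $f_0\in H$, the set $H$ is a submanifold with corners of $\PP$, and $\Phi$ maps it diffeomorphically onto a neighbourhood of $\Phi(f_0)$ in $B\times\RR_{\geq0}^g$.
\end{proposition}

\begin{proof}
Let $C_0$ be the curve of $f_0$ and let $O_1,\dots,O_g$ be its ovals and nodes. We attach to each $O_k$ a smooth function $\alpha_k$, defined for all polynomials near $f_0$. Let $(\epsilon_1,\epsilon_2)$ be the signs of the quadrant containing $O_k$. For any polynomial $f$ write $\tilde f(x)=\pm f(\epsilon_1e^{x_1},\epsilon_2e^{x_2})$, with the sign fixed so that $\tilde f_0<0$ just outside $\Log(O_k)$.

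If $O_k$ is an oval, it persists under perturbation, and we let $\alpha_k(f)$ be the area enclosed by its image under $\Log$. The derivative at $f_0$ in the direction $h$ is
\begin{equation}\label{eq:oval}
d\alpha_k(h)=\oint_{\Log(O_k)}\frac{\tilde h}{|\nabla\tilde f_0|}\,d\ell ,
\end{equation}
where $d\ell$ is arc length.

If $O_k$ is a node, the analytic Morse lemma with parameters gives coordinates $y$ near $\Log(O_k)$, depending analytically on $f$, in which $\tilde f=\tau(f)-y_1^2-y_2^2$. Here $\tau(f)$ is the critical value. The real curve is locally an oval, a node or empty according as $\tau>0$, $\tau=0$ or $\tau<0$. For $\tau\geq0$ it encloses the area $\int_{|y|^2\leq\tau}J(y,f)\,dy$, where the Jacobian $J$ is positive and analytic. Integrate the Taylor series of $J$ in $y$ term by term. The terms of odd degree drop out, so the area equals $\tau\,Q(\tau,f)$ with $Q$ analytic and $Q(0,f)=\pi J(0,f)>0$. We define $\alpha_k=\tau Q$ for both signs of $\tau$. It has the sign of $\tau$, and
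\begin{equation}\label{eq:node}
d\alpha_k(h)=\pi J(0,f_0)\,\tilde h(\Log O_k).
\end{equation}

\emph{The map $(b,\alpha)$ is a chart of $\PP$ near $f_0$.} It extends smoothly to a neighbourhood of $f_0$ in $\RR^{n-3}\times\RR^g$. A vector in the kernel of its differential does not move $b$, so it is a polynomial $h$ with exponents in $\Vi$. By \eqref{eq:oval} and \eqref{eq:node}, $h$ has at least two zeros on each oval and vanishes at each node. So $h=0$ by Lemma~\ref{lem:zeros}, and the inverse function theorem applies. Take a small neighbourhood $U$ of $f_0$ in $\PP$ whose image is a convex open subset of $B\times\RR^g$.

\emph{In this chart, $H$ is given by $\alpha_1,\dots,\alpha_g\geq0$.} Let $f\in U$. Away from the nodes of $C_0$, the curve $C$ is a small smooth deformation of $C_0$. In particular the arcs $\theta_i$ deform, and $\theta_i$ still misses $L_j$ for $j\neq i$. The points of $C\cap L_i$ are real, because $f\in\PP$, and they are close to $C_0\cap L_i$. So they lie on the deformed arc $\theta_i$. Together with the local form at the nodes, this shows that conditions (1) and (3) of Definition~\ref{def:harnack} hold, and that (2) holds exactly when all $\alpha_k(f)\geq0$.

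\emph{On $U\cap H$, this chart is $\Phi$.} By Proposition~\ref{prop:harnack}(b), a polynomial $f\in U\cap H$ has one hole, of area $\alpha_k(f)$, for each $k$ with $\alpha_k(f)>0$, and no others. The order of the $k$-th hole is an integer vector that varies continuously on the set $U\cap H\cap\{\alpha_k>0\}$. This set is convex in the chart, so the order is a constant $v_k$. At a point where all $\alpha_k$ are positive, the $g$ holes have different orders, so $\{v_1,\dots,v_g\}=\Vi$. Thus $A_{v_k}=\alpha_k$ on all of $U\cap H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:onto}]
After Proposition~\ref{prop:local}, only surjectivity is left. The image of $\Phi$ is open by that proposition, closed by Proposition~\ref{prop:proper}, and non-empty by Proposition~\ref{prop:harnack}. The target is connected.
\end{proof}

\section{From local to global coordinates}\label{sec:global}

To find the fibres of $\Phi$, we compute the image of Lebesgue measure under $\nabla R_f$.

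\begin{lemma}\label{lem:transport}
Let $f\in H$, and let $\varphi:\Delta\to\RR$ be a bounded Borel function that vanishes on $\Vb$. Then $\varphi\circ\nabla R_f$ is integrable and
\[
\int_{\RR^2}\varphi(\nabla R_f(x))\,dx=\pi^2\int_\Delta\varphi(p)\,dp+\sum_{v\in\Vi}A_v(f)\,\varphi(v).
\]
\end{lemma}

\begin{proof}
The integrand equals $\varphi(v)$ on $E_v$. So the unbounded components contribute nothing and the holes contribute the sum.

For the amoeba, recall that $\nabla\sigma_f$ sends $\lambda|_\Delta$ to $\mu_f=\pi^{-2}\lambda|_{\AAA_f}$. This measure does not charge the null set where $R_f$ fails to be differentiable. Hence, for almost every $p\in\Delta$, the function $R_f$ is differentiable at $\nabla\sigma_f(p)$, and its gradient there is $p$. It follows that
\[
\int_{\AAA_f}\varphi(\nabla R_f)\,dx=\pi^2\int_\Delta\varphi\bigl(\nabla R_f(\nabla\sigma_f(p))\bigr)\,dp=\pi^2\int_\Delta\varphi(p)\,dp .\qedhere
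\]
\end{proof}

\begin{proposition}\label{prop:unique}
If $f,f'\in H$ and $\Phi(f)=\Phi(f')$, then $f'=\pm f(\pm z_1,\pm z_2)$ for some choice of signs.
\end{proposition}

\begin{proof}
Put $\varphi=\sigma_{f'}-\sigma_f$. It is bounded, and it vanishes on $\Vb$ by Lemma~\ref{lem:boundary}. Let $x$ be a point where $R_f$ and $R_{f'}$ are both differentiable, with gradients $p$ and $p'$. Young's inequality \eqref{eq:young} gives
\begin{align*}
R_f(x)+\sigma_f(p)&=\langle p,x\rangle\leq R_{f'}(x)+\sigma_{f'}(p),\\
R_{f'}(x)+\sigma_{f'}(p')&=\langle p',x\rangle\leq R_f(x)+\sigma_f(p'),
\end{align*}
and both inequalities are strict unless $p=p'$. That is,
\begin{equation}\label{eq:sandwich}
\varphi(\nabla R_{f'}(x))\leq R_f(x)-R_{f'}(x)\leq\varphi(\nabla R_f(x)),
\end{equation}
strictly unless the two gradients agree. Since $A_v(f)=A_v(f')$ for all $v$, Lemma~\ref{lem:transport} says that the two outer terms have the same finite integral. So $\nabla R_f=\nabla R_{f'}$ almost everywhere, and $R_f-R_{f'}$ is constant. By Proposition~\ref{prop:ronkin}(a), the two amoebas coincide.

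By Proposition~\ref{prop:harnack}(b), each point of their common boundary is the image of a real zero of $f$ and of a real zero of $f'$. Hence, for some choice of signs, $f'$ and $f(\pm z_1,\pm z_2)$ have infinitely many common zeros in the torus. These two polynomials are irreducible and have the same Newton polygon, so they are proportional. They are normalized, so the factor is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $S$ acts on $H$ by diffeomorphisms. The action is free: by Proposition~\ref{prop:harnack}(b), no non-trivial change of signs of the variables preserves a Harnack curve. So $\Hdel=H/S$ is a manifold with corners, locally diffeomorphic to $H$. By Theorem~\ref{thm:onto}, $\Phi$ descends to a surjective local diffeomorphism $\Hdel\to B\times\RR_{\geq0}^g$. By Proposition~\ref{prop:unique}, this map is injective. It is therefore a diffeomorphism, and \eqref{eq:B} identifies its target with $\RR^{m-3}\times\RR_{\geq0}^{n+g-m}$.
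\end{proof}

\begin{remark}
The rational Harnack curves are those with $g$ nodes, so they correspond to the face $B\times\{0\}$. The existence and uniqueness of a rational Harnack curve with prescribed tentacles, which is the first stage in \cite{KO06} and \cite[Section 3]{Ola21}, is thus a consequence of the proof above.
\end{remark}

\section{Questions and future directions}\label{sec:questions}

Olarte compactifies $\Hdel$ by collections of Harnack curves indexed by the regular subdivisions of $\Delta$, and asks about the topology of the resulting closed cells \cite[Sections 5 and 6]{Ola21}. In our proof a curve is represented by the convex function $\sigma_f$ on $\Delta$, and regular subdivisions are also described by convex functions on $\Delta$. This suggests the following.

\begin{question}
Can the compactification of $\Hdel$, together with charts at its boundary, be obtained directly from the degenerations of the functions $\sigma_f$?
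\end{question}

\end{document}
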